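\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ent}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pr}{Proposition}

\begin{document}
\title[Stability of volume]{Stability of volume under sections and
projections of arbitrary symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How accurately must the section or projection function of an
origin-symmetric convex body in $\R^n$ be known in order to find its volume?
The solution of the slicing problem gives the volume from sections up to a
constant factor. The available stability estimates do better only when the
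error is exponentially small in $n$.

We prove that subexponential accuracy suffices. If two section functions
agree up to a relative error $\exp(-n^{2/3})$, then the volumes agree up to a
factor $1+o(1)$, and the bodies are close in the normalized Wasserstein
distance. The main tool is a dimension-free three circles inequality for
relative entropy. For projections, exponential accuracy cannot be avoided,
and the optimal H\"older exponent for the volume is $2/n$.
\end{abstract}
\maketitle

\section{Introduction}

For an origin-symmetric convex body $K$ in $\R^n$ and $\xi\in S^{n-1}$, write
$$S_K(\xi)=\vol_{n-1}(K\cap\xi^\perp),\qquad
P_K(\xi)=\vol_{n-1}(K|\xi^\perp).$$
By the theorems of Funk and Aleksandrov, either function determines $K$. The
Busemann-Petty and Shephard problems show that, in high dimensions, the volume
is monotone in neither of them; see \cite{G}.

Koldobsky \cite{K} proved that the volume depends on these functions in a
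linearly stable way when one of the bodies is an intersection body or a
projection body, respectively. For $n\le4$ his result on sections covers all
origin-symmetric convex bodies. In higher dimensions one-sided stability
fails, and even for nested bodies it costs a factor of order $\sqrt n$
\cite{T}. We study the two-sided question, with no condition on the bodies
other than symmetry. Suppose that
\begin{equation}\label{hyp}
|S_K(\xi)-S_L(\xi)|\le\e\,S_K(\xi),\qquad\forall\xi\in S^{n-1}.
\end{equation}
How small must $\e$ be to force $\vol_n(K)/\vol_n(L)$ close to $1$?

Two kinds of answers are known. The solution of the slicing problem by Klartag
and Lehec \cite{KL1} shows that $\e=1/2$ keeps the ratio between absolute
constants. Spherical harmonics give H\"older estimates, see
\cite{Gr,HS,SY}, but their exponents are $O(1/n)$, so they improve on a
constant only for $\e\le e^{-cn}$.

Our main result, Theorem \ref{main}, removes this exponential barrier:
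$$\e=\exp(-n^{2/3})\quad\Longrightarrow\quad
\left|\frac{\vol_n(K)}{\vol_n(L)}-1\right|\le\frac{C}{(\log n)^c}.$$
The same accuracy determines the shape. If $K$ is isotropic, the uniform
measures on $K$ and $L$, which live at distance about $\sqrt n$ from the
origin, are at Wasserstein distance $o(\sqrt n)$. We do not claim that the
exponent $2/3$ or the logarithmic rate is optimal, and we do not know whether
polynomial accuracy is enough to make the ratio arbitrarily close to $1$.

Projections behave differently. At accuracy $\e$ the volumes may differ by a
factor $c\sqrt{n/\log(1/\e)}$ (Proposition \ref{ball}, an adaptation of
Ball's example \cite{B}), so nothing short of exponential accuracy works. In
each fixed dimension we find the exact order: the relative error in volume is
$O(\e^{2/n})$, and this is attained (Theorem \ref{proj}). The methods of
Bourgain and Lindenstrauss \cite{BL} and of Hug and Schneider \cite{HS} give
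exponents below $2/(n+4)$.

To prove Theorem \ref{main}, we observe that (\ref{hyp}) makes the
distributions of directions in $K$ and in $L$ indistinguishable after adding
a large amount of Gaussian noise. We then remove the noise by a backward
uniqueness estimate for relative entropy (Proposition \ref{three}). Its proof
uses the logarithmic convexity method of Agmon and Nirenberg \cite{AN}, and
its linear prototype is the spectral monotonicity theorem of Klartag and
Putterman \cite{KP}. The distributions of directions are not log-concave.
Lemma \ref{clip} shows that, once noise is added, they are close enough to
being so. We rely on the slicing theorem and on the recent proof of the KLS
conjecture \cite{BKL}, which builds on work of Song and Zhang.

\section{Stability for sections}

In this section $c,C$ are positive absolute constants, and the lemmas on
convex bodies are stated for $n$ larger than an absolute constant. We write
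$B$ for the Euclidean unit ball, $G$ for a standard Gaussian vector with law
$\gamma$, and $\mu_s$ for the convolution of $\mu$ with the law $\gamma_s$ of
$\sqrt sG$. Measures are identified with their densities. We denote
differential entropy by $\ent$, relative entropy by $D(\cdot\|\cdot)$, and
the quadratic Wasserstein distance by $W_2$.

We use the following results; for background see \cite{BGVV,KL2}.

\smallskip
(a) \cite{KL1} A log-concave probability density on $\R^j$ with covariance
$A$ is bounded by $C^j/\sqrt{\det A}$.

\smallskip
(b) \cite{BKL} A log-concave probability measure with covariance $A$ satisfies
$\var f\le C\|A\|_{op}\Ex|\nabla f|^2$. Consequently $1$-Lipschitz functions
have exponential tails at scale $C\|A\|_{op}^{1/2}$. Applying the inequality
in isotropic coordinates gives, for a symmetric matrix $H$ and the barycenter
$m$,
\begin{equation}\label{quad}
\var\ip{Hx}x\le C\big(\|A^{1/2}HA^{1/2}\|_{HS}^2+|A^{1/2}Hm|^2\big).
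\end{equation}
This inequality was proved earlier in \cite{Le}.

\smallskip
(c) \cite[Section 7]{KL2} Eldan's stochastic localization of an isotropic
log-concave measure $\pi_0$ is a measure-valued martingale
$\pi_t\propto e^{\ip{\theta_t}x-t|x|^2/2}\pi_0$ such that
$d\int f\,d\pi_t=\ip{\cov_{\pi_t}(f,x)}{d\beta_t}$, where $\beta_t$ is a
Brownian motion. For $\tau\le c/\log^2n$, the probability that
$\|\cov\pi_t\|_{op}\ge2$ for some $t\le\tau$ is at most $e^{-c/\tau}$.

\smallskip
(d) \cite[Chapter 7]{P} For every origin-symmetric convex body $K$ there is an
ellipsoid $\mathcal E$ whose covering numbers $N(K,r\mathcal E)$ and
$N(\mathcal E,rK)$ are at most $e^{Cn/r}$ for all $r\ge1$.

\smallskip
Let $X$ have a log-concave law $\mu$. The conditional law $\pi$ of $X$ given
$X+\sqrt sG=y$ is $(1/s)$-strongly log-concave. Its barycenter $m(y)$ and
covariance $A(y)$ satisfy
$$\nabla m=A/s,\qquad 0\le A\le sI,\qquad
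\nabla^2\log\mu_s=A/s^2-I/s.$$
The last formula holds for any probability measure $\mu$. For a unit vector
$u$, strong log-concavity gives $\int e^{\ip{x-m}u^2/4s}d\pi\le\sqrt2$. By
Jensen's inequality, every probability measure $\pi'\le e^\kappa\pi$ therefore
satisfies
\begin{equation}\label{subg}
\int\ip{x-m}u^2d\pi'\le4s(\kappa+1).
\end{equation}

We begin with the three circles inequality.

\begin{pr}\label{three}
Let $\mu,\mu'$ be log-concave probability densities on $\R^n$. Let $p,q$ be
probability densities with $e^{-\kappa}\mu\le p\le e^\kappa\mu$ and
$e^{-\kappa}\mu'\le q\le e^\kappa\mu'$. Put $D(s)=D(p_s\|q_s)$. Then for
$0<s\le S$ and $\theta=s/(4S)$,
$$D(s)\le Ce^{C\kappa^2}\log(eS/s)\,D(s/4)^{1-\theta}D(S)^\theta.$$
\end{pr}

\begin{proof}
We may assume $p\ne q$, so that $p_\tau\neq q_\tau$ for all $\tau$. Put
$$U=p_\tau\nabla\log(p_\tau/q_\tau),\qquad
I(\tau)=\int|U|^2/p_\tau,\qquad J(\tau)=\int|U|^2/\mu_\tau.$$
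Then $D'=-I/2$ and $e^{-\kappa}I\le J\le e^\kappa I$. Writing
$U=\nabla p_\tau-p_\tau\nabla\log q_\tau$ and differentiating, we get
$$\partial_\tau U=\tfrac12\Delta U+MU,\qquad M=\nabla^2\log q_\tau.$$
By (\ref{subg}), $\|M\|_{op}\le\Lambda/\tau$ with $\Lambda=8\kappa+4$.

Let $V=-\log\mu_\tau$, $v=U/\mu_\tau$,
$\mathcal L=\Delta-\nabla V\cdot\nabla$ and
$\mathcal D=\partial_\tau+\frac12\nabla V\cdot\nabla$. Then
$$\mathcal Dv=\tfrac12\mathcal Lv+Mv,\qquad
\mathcal D\nabla v=\nabla\mathcal Dv-\tfrac12\nabla^2V\,\nabla v,\qquad
\frac d{d\tau}\int f\mu_\tau=\int(\mathcal Df)\mu_\tau.$$
The spatial derivatives of order at least two of $\log p_\tau$, $\log q_\tau$
and $V$ are bounded, being given by cumulants of bounded perturbations of
strongly log-concave measures. So all the functions involved grow at most
polynomially, and we may integrate by parts.

Work in $L_2(\mu_\tau)$, and put $E=\|\nabla v\|^2$ and $R=E/J$. Since $V$ is
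convex,
$$J'=-E+2\ip v{Mv},\qquad
E'\le-\|\mathcal Lv\|^2-2\ip{\mathcal Lv}{Mv}.$$
As $\|\mathcal Lv+Rv\|^2=\|\mathcal Lv\|^2-RE$, it follows that
$$JR'\le-\|\mathcal Lv+Rv\|^2-2\ip{\mathcal Lv+Rv}{Mv}\le\|Mv\|^2.$$
Thus $R'\le\Lambda^2/\tau^2$ and $|(\log J)'+R|\le2\Lambda/\tau$.

Fix $\sigma\in[s,S]$. Since $D'=-I/2$, there are
$\sigma_0\in[\sigma/4,\sigma/2]$ and $\sigma_1\in[S,2S]$ with
$I(\sigma_0)\le8D(s/4)/\sigma$ and $I(\sigma_1)\le8D(S)/\sigma$. By the two
differential inequalities, the mean slope of $\log J$ on $[\sigma_0,\sigma]$
exceeds its mean slope on $[\sigma,\sigma_1]$ by at most
$20\Lambda^2/\sigma$. Hence
$$J(\sigma)\le e^{20\Lambda^2}J(\sigma_0)^{1-\theta'}J(\sigma_1)^{\theta'},
\qquad\theta'=\frac{\sigma-\sigma_0}{\sigma_1-\sigma_0}\ge\theta.$$
Since $D(S)\le D(s/4)$, this gives
$I(\sigma)\le Ce^{C\kappa^2}\sigma^{-1}D(s/4)^{1-\theta}D(S)^\theta$.
Integrate over $[s,S]$.
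\end{proof}

We also need three standard comparisons between entropy and transport.

\begin{lemma}\label{transport}
Let $\mu,\mu'$ be log-concave, $W(s)=W_2(\mu_s,\mu'_s)$ and
$D(s)=D(\mu_s\|\mu'_s)$. Then for $0<s\le S$,
$$|\ent(\mu_s)-\ent(\mu'_s)|\le W(s)\sqrt{n/s},\qquad
D(s)\le2W(s)\sqrt{n/s}+W(s)^2/2s,$$
$$W(s)\le W(S)+\sqrt{SD(s)}.$$
\end{lemma}

\begin{proof}
The Fisher informations of $\mu_s$ and $\mu_s'$ are at most $n/s$, so the
first inequality is the HWI inequality \cite{OV}. For the second, put
$\widetilde V=-\log\mu'_s$ and write
$D(s)=\ent(\mu'_s)-\ent(\mu_s)+\int\widetilde V(\mu_s-\mu'_s)$. Expand
$\widetilde V$ along an optimal coupling, using $\nabla^2\widetilde V\le I/s$.

The measures $\mu_\tau$ and $\mu'_\tau$ are transported by the vector fields
$-\frac12\nabla\log\mu_\tau$ and $-\frac12\nabla\log\mu'_\tau$. Run both flows
backwards from an optimal coupling at time $S$. The second field is monotone,
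so $W(s)\le W(S)+\frac12\int_s^S\sqrt{I(\tau)}\,d\tau$, where $I=-2D'$ is the
relative Fisher information. Apply the Cauchy-Schwarz inequality.
\end{proof}

Call a random vector $X$ {\it regular} if it is uniform on an origin-symmetric
convex body $K$, $\Ex|X|^2=n$, and $cI\le\cov X\le CI$ with fixed absolute
constants. Then $cB\subset K\subset CnB$. The next lemma says that a little
noise hardly changes the entropy per coordinate.

\begin{lemma}\label{smooth}
If $X$ is regular with law $\mu$ and $0<s\le1$, then
$$0\le\ent(\mu_s)-\log\vol_n(K)\le Cns^{1/7}+C.$$
\end{lemma}

\begin{proof}
The lower bound holds because convolution increases entropy. Let
$a_1\le\dots\le a_n$ be the semiaxes of the ellipsoid $\mathcal E$ from (d),
and let $F_j$ be spanned by the first $j$ axes. By (a) applied to the marginal
on $F_j$, and (d) with $r=n/j$,
$$c\le\vol_j(K|F_j)^{1/j}\le C(n/j)a_j/\sqrt j.$$
So $a_j\ge c\sqrt n(j/n)^{3/2}$.

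Fix $k\le n$. With $r=C(n/k)^{3/2}$, the body $r\mathcal E$ contains the
coaxial ellipsoid with semiaxes $\sqrt n(j/k)^{3/2}$. This ellipsoid contains
$\sqrt nB\cap F_k^\perp$, and by the volumetric bound
$\prod_{j\le k}3(k/j)^{3/2}\le e^{Ck}$ of its translates cover
$\sqrt nB\cap F_k$. Thus $N(\sqrt nB,2r\mathcal E)\le e^{Ck}$. Using (d) again,
$$N\big(\sqrt nB,\,C(n/k)^{5/2}K\big)\le e^{Ck}.$$
On the event $|G|\le2\sqrt n$, the vector $X+\sqrt sG$ therefore lies in a set
of volume at most $e^{Ck}(1+C\sqrt s(n/k)^{5/2})^n\vol_n(K)$. The
complementary event has probability at most $e^{-n/2}$, and on it the
conditional entropy is at most $Cn$. Conditioning on this dichotomy costs at
most $\log2$. Take $k=\lceil ns^{1/7}\rceil$.
\end{proof}

Next we need a deviation estimate for $|X|$. The subgaussian bound for the
lower tail is due to Brazitikos and E.~Milman \cite{BM}. We need both tails,
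so we give a proof.

\begin{lemma}\label{shell}
If $X$ is regular and $1\le N\le n^{0.4}$, then
$$\Prob\Big(\big||X|-\sqrt n\big|>C\big(\sqrt N+N^2/\sqrt n\big)\Big)
\le Ce^{-N}.$$
\end{lemma}

\begin{proof}
Let $\Sigma=\cov X$, let $\pi_0$ be the law of $\Sigma^{-1/2}X$, and put
$Q(x)=\ip{\Sigma x}x$. Run the process (c) until time
$\tau=c_0/\max(N,n^{1/3})$, with $c_0$ small. Let $m_t,A_t$ be the barycenter
and covariance of $\pi_t$, and stop if $\|A_t\|_{op}$ reaches $2$.

Since $dm_t=A_t\,d\beta_t$, the stopped process satisfies
$\Ex e^{\ip u{m_\tau}}\le e^{2\tau|u|^2}$. Integrating against a Gaussian in
$u$ gives $\Ex e^{|m_\tau|^2/16\tau}\le2^{n/2}$. By Doob's inequality,
$|m_t|^2\le32n\tau$ for all $t\le\tau$, except with probability $e^{-n}$.
While these bounds hold, (\ref{quad}) gives $\var_{\pi_t}Q\le Cn$, so the
martingale $\int Q\,d\pi_t$ has quadratic variation at most $Cn\tau$. Hence,
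with probability at least $1-Ce^{-N}$,
$$\|A_\tau\|_{op}\le2,\qquad|m_\tau|^2\le32n\tau,\qquad
\Big|\int Q\,d\pi_\tau-n\Big|\le C\sqrt n.$$

Fix such a $\pi_\tau$. For $|b|\le c_1\tau$ with $c_1$ small, the measure
$\pi^b\propto e^{bQ}\pi_\tau$ is $(\tau/2)$-strongly log-concave. Let $m,A$ be
its barycenter and covariance, and let $v$ be the variance of $Q$, all viewed
as functions of $b$. Then $\|A\|_{op}\le2/\tau$. By the Cauchy-Schwarz
inequality and (\ref{quad}),
$$|m'|\le\sqrt{2v/\tau},\qquad\|A'\|_{HS}\le C\sqrt v/\tau,\qquad
v\le C\big(\|A\|_{HS}^2+|m|^2/\tau\big).$$
So if $v\le Tn$ between $0$ and $b$, then $v(b)\le C_1n(1+c_1^2T)$. Take
$T=4C_1$ and $c_1^2T\le1$. By continuity, $v\le Tn$ for all $|b|\le c_1\tau$.

Now $v$ is the second derivative of $\log\int e^{bQ}d\pi_\tau$. Chernoff's
bound gives $|Q-\int Q\,d\pi_\tau|\le C(\sqrt{Nn}+N/\tau)$ outside a set of
$\pi_\tau$-measure $2e^{-N}$. Finally, $N/\tau\le C(\sqrt{Nn}+N^2)$,
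$\Ex\pi_\tau=\pi_0$, and $||X|-\sqrt n|\le||X|^2-n|/\sqrt n$.
\end{proof}

We now introduce the measure that the sections see. For a regular $X$ with law
$\mu$, let $w(x)=|x|^{-1}/\Ex|X|^{-1}$. Let $\nu$ be the image of $w\mu$ under
$x\mapsto\sqrt n\,x/|x|$. In polar coordinates, $\nu$ has density proportional
to $\rho_K^{n-1}$, where $\rho_K$ is the radial function.

By (b), $\Ex(|X|-\sqrt n)^2\le C$. Since $\rho_K\ge c$ and
$\rho_K(X/|X|)\ge|X|$, Chebyshev's inequality gives
$\Ex|X|^{-2}=\frac n{n-2}\Ex\rho_K(X/|X|)^{-2}\le C/n$. Hence
$\Ex|\sqrt n/|X|-1|\le C/\sqrt n$, and
\begin{equation}\label{weight}
\sqrt n\,\Ex|X|^{-1}=1+O(n^{-1/2}),\qquad\Ex w^2\le C,\qquad
W_2(\mu,\nu)\le Cn^{1/4}.
\end{equation}
For the last bound, note that $\sqrt nX/|X|$ is within $C$ of $X$ in $L_2$,
and that its law is within $C/\sqrt n$ of $\nu$ in total variation.

\begin{lemma}\label{clip}
Let $C\le s\le n^{0.34}$, $b=s^{0.99}/2$ and $\kappa=s^{0.4}$. There is a
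probability density $p$ with
$$e^{-\kappa}\mu_b\le p\le e^\kappa\mu_b,\qquad
\|p-\nu_b\|_1\le\exp(-s^{1.01}).$$
\end{lemma}

\begin{proof}
Put $N=4s^{1.01}$ and $a=b/2$, and note that $\sqrt n\ge s^{1.47}$. By Lemma
\ref{shell}, the shell $\Omega=\{||x|-\sqrt n|\le t\}$ with $t=Cs^{0.55}$ has
$\mu$-measure at least $1-Ce^{-N}$.

On $\Omega$ put $\bar w=w$ and $\zeta(x)=(\sqrt n/|x|-1)x$. Off $\Omega$ put
$\bar w=1$ and $\zeta=0$. Then $c\le\bar w\le C$, $|\zeta|\le t$, and
$|\ip{\zeta(x)}u|\le2t|\ip xu|/\sqrt n$ for all $u$. By (\ref{weight}), the
image $\eta$ of $\bar w\mu$ under $x\mapsto x+\zeta(x)$ satisfies
$\|\eta-\nu\|_1\le Ce^{-N/2}$.

We split the noise into two halves and absorb $\zeta$ into the second. Let
$\pi_y$ be the law of $X$ given $Y=X+\sqrt aG=y$, and let $m(y)$ be its
barycenter. The image of $\bar w\mu\otimes\gamma\otimes\gamma$ under
$$(x,g_1,g_2)\mapsto\big(x+\sqrt a\,g_1,\ g_2+\zeta(x)/\sqrt a\big)$$
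has the following density with respect to $\mu_a\otimes\gamma$:
$$e^{F(y,g)}=\int\bar w(x)\exp\Big(\frac{\ip{\zeta(x)}g}{\sqrt a}
-\frac{|\zeta(x)|^2}{2a}\Big)d\pi_y(x).$$
The map $(y,g)\mapsto y+\sqrt a\,g$ sends this measure to $\eta_b$, and sends
$\mu_a\otimes\gamma$ to $\mu_b$. We show that $F$ is small with high
probability.

First we bound $m$. The function $\bar m=m*\gamma_a$ is odd, so by (b),
$$\Ex|\bar m(X)|^2\le C\Ex\|\nabla m(Y)\|_{HS}^2\le C\Ex\tr\nabla m(Y)
\le Cn/a.$$
Thus $\Ex|m(Y)|^2=\Ex\ip X{\bar m(X)}\le Cn/\sqrt a$. As $m$ is $1$-Lipschitz,
concentration in $X$ and in $G$ gives, outside a set of $\mu_a$-measure
$Ce^{-N}$,
$$|m(y)|\le C\big(\sqrt n\,a^{-1/4}+N+\sqrt{aN}\big)\le C\sqrt n\,s^{-0.24}.$$

Fix such a $y$, and let $|g|\le2\sqrt n$. The gradient $\nabla_gF$ is the mean
of $\zeta/\sqrt a$ under a probability measure bounded by
$C\exp(6t\sqrt{n/a})\,\pi_y$. By (\ref{subg}), under this measure the mean of
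$|\ip xu|$ is at most $|m(y)|+C(t^2an)^{1/4}$ for every unit vector $u$.
Therefore
$$|\nabla_gF|\le\frac{Ct}{\sqrt a}\Big(\frac{|m(y)|}{\sqrt n}
+\Big(\frac{t^2a}n\Big)^{1/4}\Big)\le Cs^{0.055-0.21}\le s^{-0.15}.$$
Extend $F(y,\cdot)$ from $2\sqrt nB$ to $\R^n$ with this Lipschitz constant.
Since $t/\sqrt a\le\sqrt n/2$, the integral $\int_{2\sqrt nB}e^Fd\gamma$ lies
between two positive absolute constants. By Gaussian concentration the
extension has mean $O(1)$, and it deviates from its mean by at most
$s^{-0.15}\sqrt{2N}$ outside a set of $\gamma$-measure $2e^{-N}$.

So the set $\mathcal B=\{|F|>\kappa/2\}$ has $\mu_a\otimes\gamma$-measure at
most $Ce^{-N}$. For every $y$ we have
$\int e^{2F}d\gamma\le Ce^{t^2/a}\le\exp(Cs^{0.11})$. Hence
$\int_{\mathcal B}(e^F+1)\le\exp(Cs^{0.11}-N/2)$. Replace $F$ by $0$ on
$\mathcal B$, take the image under $(y,g)\mapsto y+\sqrt a\,g$, and normalize.
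The result is $p$.
\end{proof}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge3$,
and let $K,L$ be origin-symmetric convex bodies in $\R^n$ such that
$$|S_K(\xi)-S_L(\xi)|\le\exp(-n^{2/3})\,S_K(\xi),\qquad\forall\xi\in S^{n-1}.$$
Then
$$\left|\frac{\vol_n(K)}{\vol_n(L)}-1\right|\le\frac C{(\log n)^c}.$$
If the uniform probability measure on $K$ has covariance $I$, then its
$W_2$-distance to the uniform probability measure on $L$ is at most
$C\sqrt n\,(\log n)^{-c}$.
\end{theorem}

\begin{proof}
The hypothesis is preserved when the same invertible linear map is applied to
both bodies. So assume that the uniform vector $X$ on $K$ has covariance $I$.
Choose $\lambda>0$ so that the uniform vector $X'$ on $\lambda L$ has
$\Ex|X'|^2=n$. Hensley's inequality \cite{He}, valid for every
origin-symmetric convex body, says that
$$\frac1{\sqrt{12}}\le\frac{S_K(\xi)}{\vol_n(K)}
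\big(\Ex\ip X\xi^2\big)^{1/2}\le\frac1{\sqrt2}.$$
Applied to both bodies, it shows that $X'$ is regular. Let $\mu,\nu$ and
$\mu',\nu'$ be the measures associated with $X$ and $X'$. Put
$\e=\exp(-n^{2/3})$.

The mean of $S_K$ over the sphere equals $\vol_n(K)\Ex|X|^{-1}$ times a
constant depending only on $n$. By the hypothesis and (\ref{weight}),
$$(n-1)\log\lambda=\log\frac{\vol_n(\lambda L)}{\vol_n(K)}+O(n^{-1/2}).$$
This also gives $\log(\vol_n(K)/\vol_n(L))=\log\lambda+O(n^{-1/2})$. It is
therefore enough to prove, with $\delta=(\log n)^{-c}$, that
\begin{equation}\label{goal}
\Big|\log\frac{\vol_n(\lambda L)}{\vol_n(K)}\Big|\le Cn\delta,\qquad
W_2(\mu,\mu')\le C\sqrt n\,\delta.
\end{equation}
For bounded $n$ the theorem follows from regularity and Hensley's inequality,
so we assume that $n$ is large. Consider the statement
$$\mathcal P(s):\qquad\|\nu_s-\nu'_s\|_1\le\exp(-s^{1.01}).$$

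{\it Step 1: $\mathcal P(s)$ holds for $n^{0.336}\le s\le n^{0.34}$.}
Regard $\nu,\nu'$ as densities $f,f'$ with respect to the uniform probability
measure on $S^{n-1}$. Let $\mathcal R$ be the spherical Radon transform,
normalized by $\mathcal R1=1$. Then $\mathcal Rf$ and $\mathcal Rf'$ are $S_K$
and $S_L$ divided by their means. By the hypothesis and Hensley's inequality,
$|\mathcal R(f-f')|\le C\e$.

On spherical harmonics of even degree $j$, the eigenvalue of $\mathcal R$ has
modulus
$$\frac{1\cdot3\cdots(j-1)}{(n-1)(n+1)\cdots(n+j-3)}\ge n^{-j/2};$$
see \cite{Gr}. The measure $u=\nu-\nu'$ is even. So every polynomial $T$ of
degree at most $k$ satisfies
$|\int T\,du|\le C\e n^{k/2}\max_{|z|=\sqrt n}|T(z)|$.

Take $k=\lceil10n/s\rceil$. By the Cauchy-Schwarz inequality,
$$\|u_s\|_1^2\le\int\frac{u_s^2}{\gamma_s}
=\iint e^{\ip z{z'}/s}\,du(z)\,du(z').$$
Here $|\ip z{z'}|/s\le k/10$. In this range the Taylor polynomial of degree
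$k$ of the exponential is bounded by $e^k$, and the remainder is bounded by
$(e/10)^k$. Hence $\|u_s\|_1^2\le C\e n^{k/2}e^k+4(e/10)^k$. Since
$10n^{0.66}\le k\le11n^{0.664}$, this proves $\mathcal P(s)$.

\smallskip
{\it Step 2: if $(\log n)^{1.005}\le s\le n^{0.34}$, then $\mathcal P(s)$
implies $\mathcal P(s^{0.99})$.}
Let $b,\kappa$ be as in Lemma \ref{clip}, and let $p,q$ be the densities it
provides for $X$ and $X'$. Put $D(\tau)=D(p_\tau\|q_\tau)$. By convexity of
relative entropy, $D(b/4)$ is at most $4/b$ times the sum of the second
moments of $p$ and $q$. Thus $D(b/4)\le n^Ce^{C\kappa}$.

Next, $\|p_{s-b}-q_{s-b}\|_1\le3\exp(-s^{1.01})$. Since $\mu,\mu'$ are
supported in $CnB$,
$$|\log(p_{s-b}/q_{s-b})(y)|\le2\kappa+Cn|y|+Cn^2.$$
Applying the Cauchy-Schwarz inequality to
$\int(p_{s-b}-q_{s-b})\log(p_{s-b}/q_{s-b})$, we get
$$D(s-b)\le n^Ce^{C\kappa}\exp(-s^{1.01}/2).$$
Now use Proposition \ref{three}, with the log-concave densities
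$\mu_b,\mu'_b$ and the times $b$ and $s-b$. Here $\theta\ge s^{-0.01}/8$, so
$$D(b)\le n^C\exp(Cs^{0.8}-s/16)\le e^{-s/20}.$$
By Pinsker's inequality,
$$\|\nu_{2b}-\nu'_{2b}\|_1\le2e^{-s/40}+2\exp(-s^{1.01})\le\exp(-s^{0.9999}).$$
This is $\mathcal P(s^{0.99})$.

\smallskip
{\it Step 3: return to the bodies.}
Let $S=(\log n)^{0.995}$. The sequence $S,\ S^{1/0.99},\ S^{1/0.99^2},\dots$
meets the interval of Step 1, and its terms after the first exceed
$(\log n)^{1.005}$. So $\mathcal P(S)$ holds, and in particular
$\|\nu_S-\nu'_S\|_1\le n^{-10}$. Then
$W_2(\nu_S,\nu'_S)^2\le2\int|y|^2|\nu_S-\nu'_S|\le1$. By (\ref{weight}) and
Lemma \ref{transport},
$$W_2(\mu_S,\mu'_S)\le Cn^{1/4},\qquad D(\mu_S\|\mu'_S)\le Cn^{3/4}.$$

Let $s=(\log n)^{-0.002}$. By convexity, $D(\mu_{s/4}\|\mu'_{s/4})\le4n/s$.
Proposition \ref{three} with $\kappa=0$ and $\theta=(\log n)^{-0.997}/4$ gives
$$D(\mu_s\|\mu'_s)\le n\exp\big(-(\log n)^{0.003}/20\big).$$
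By Lemma \ref{transport} once more,
$$W_2(\mu_s,\mu'_s)\le\frac{\sqrt n}{\log n},\qquad
|\ent(\mu_s)-\ent(\mu'_s)|\le\frac n{\sqrt s\,\log n}.$$
Together with Lemma \ref{smooth} and the bounds
$W_2(\mu,\mu_s),\,W_2(\mu',\mu'_s)\le\sqrt{ns}$, this proves (\ref{goal}) with
$\delta=s^{1/7}$.
\end{proof}

\section{Stability for projections}

Let $S(K,\cdot)$ be the surface area measure of $K$, and $h_K$ its support
function. We use Cauchy's formula and the first Minkowski inequality (see
\cite{G}):
$$P_K(\xi)=\frac12\int|\ip u\xi|\,dS(K,u),\qquad
\frac1n\int h_M\,dS(K,\cdot)\ge\vol_n(K)^{\frac{n-1}n}\vol_n(M)^{\frac1n}.$$
The second is an equality for $M=K$. First we show that Theorem \ref{main} has
no counterpart for projections.

\begin{pr}\label{ball}
For $e^{-n}\le\e\le1/2$ there are origin-symmetric convex bodies $K,L$ in
$\R^n$ with $|P_K-P_L|\le\e P_K$ and
$\vol_n(K)\ge c\sqrt{n/\log(1/\e)}\,\vol_n(L)$, where $c>0$ is absolute.
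\end{pr}

\begin{proof}
By \cite{BLM} there are $N\le Cn\e^{-3}$ unit vectors $u_i$ such that
$N^{-1}\sum|\ip{u_i}\xi|$ is within a factor $1\pm\e$ of the spherical mean of
$|\ip\cdot\xi|$, for all $\xi$. Let $K=B$. By Minkowski's existence theorem,
there is a symmetric polytope $L$ with the same surface area as $B$ and with
facets of equal area normal to the vectors $\pm u_i$. Then
$|P_K-P_L|\le\e P_K$.

The body $M=\{x:|\ip x{u_i}|\le1\ \forall i\}$ satisfies
$\vol_n(M)^{1/n}\ge c/\sqrt{\log(1+N/n)}$ by \cite{BP}. Since $h_M(u_i)\le1$,
Minkowski's inequality gives
$$\frac{\vol_n(B)}{\vol_n(L)}\ge
\Big(\frac{\vol_n(M)}{\vol_n(B)}\Big)^{\frac1{n-1}}
\ge\Big(c\sqrt{n/\log(1/\e)}\Big)^{\frac n{n-1}}.$$
This suffices if the last base is at least $1$. Otherwise take $K=L$.
\end{proof}

From now on $n\ge3$ is fixed and the constants may depend on $n$. Support
functions of projection bodies are cosine transforms of positive measures. We
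approximate an arbitrary support function by the cosine transform of a signed
measure. The argument is an analytic form of economic cap covering, based on
the entropic barrier of Bubeck and Eldan \cite{BE}.

\begin{lemma}\label{cosine}
Let $M\subset\sqrt nB$ be an origin-symmetric convex body and $0<\delta_0<1$.
There is a signed measure $\omega$ on $S^{n-1}$ with
$$\max_{u\in S^{n-1}}\Big|h_M(u)-\int|\ip u\xi|\,d\omega(\xi)\Big|
\le C\delta_0,\qquad\|\omega\|\le C\delta_0^{1-n/2}.$$
\end{lemma}

\begin{proof}
Let $\Psi(z)=\log\int_Me^{\ip zy}dy$ and $|v|_z^2=\nabla^2\Psi(z)[v,v]$. The
derivatives of $\Psi$ are cumulants of log-concave measures, so
$$|\nabla^j\Psi(z)[v_1,\dots,v_j]|\le C_j\prod_i|v_i|_z,\qquad j\ge2.$$
Also $|z|_z\le C$ by \cite{BE}. In particular the norms $|\cdot|_{rz}$,
$1/2\le r\le1$, are uniformly equivalent.

The functions $f_\delta(x)=\ip x{\nabla\Psi(x/\delta)}$ converge to $h_M$ as
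$\delta\to0$, and
$$\varphi_\delta(x):=f_\delta(x)-f_{2\delta}(x)
=\delta\int_{1/2}^1\nabla^2\Psi(rz)[z,z]\,dr,\qquad z=x/\delta.$$
Thus $|\nabla^j\varphi_\delta(x)[v,\dots,v]|\le C_j\delta|v/\delta|_z^j$ for
all $j\ge0$. Summing over dyadic scales gives $|h_M-f_\delta|\le C\delta$.

By an even partition of unity we may work in a bounded part of the chart
$x=(y,1)$, $y\in\R^{n-1}$, with a fixed smooth cutoff $\chi$. Functions of $y$
are extended to $\R^n$ as even functions, homogeneous of degree $1$. Put
$$H(y)=\nabla_y^2\big(\delta\Psi((y,1)/\delta)+|y|^2/2\big),\qquad g=H/\delta.$$
The metric $g$ is slowly varying, by the bound on $\nabla^3\Psi$. So there is
a partition of unity subordinate to small $g$-balls with centers $y_\alpha$,
with bounded overlap and with derivatives bounded in the metric $g$
\cite[Section 1.4]{Ho}. It splits $\chi\varphi_\delta$ into pieces
$\delta\psi_\alpha(g(y_\alpha)^{1/2}(y-y_\alpha))$. The $\psi_\alpha$ are
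supported in the unit ball and have uniformly bounded derivatives of each
order.

The extension of $\psi_\alpha$ is smooth on the sphere, so it is the cosine
transform of a measure of variation at most $C$; see \cite{Gr}. Composition
with a linear map multiplies this variation by at most the norm of the map.
Hence $\chi\varphi_\delta$ is the cosine transform of a measure of variation
at most
\begin{align*}
C\delta\sum_\alpha\|g(y_\alpha)\|_{op}^{1/2}
&\le C\delta\int\|g\|_{op}^{1/2}\sqrt{\det g}\,dy\\
&\le C\delta^{1-n/2}\Big(\int\tr H\Big)^{1/2}\Big(\int\det H\Big)^{1/2}.
\end{align*}
The integrals are over a fixed ball. They are bounded, because $H$ is the
Hessian of a convex function whose gradient is bounded there. Likewise
$\chi f_1$ is the cosine transform of a measure of bounded variation. Add
$\chi f_1$ and the functions $\chi\varphi_\delta$ for
$\delta=1/2,1/4,\dots$, down to the scale $\delta_0$.
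\end{proof}

\begin{theorem}\label{proj}
Let $n\ge3$ and $0<\e\le1/2$. If $K,L$ are origin-symmetric convex bodies in
$\R^n$ with $|P_K-P_L|\le\e P_K$, then
$$\left|\frac{\vol_n(K)}{\vol_n(L)}-1\right|\le C(n)\,\e^{2/n}.$$
The exponent $2/n$ cannot be replaced by a larger one.
\end{theorem}

\begin{proof}
By linear invariance assume $B\subset L\subset\sqrt nB$. Then both surface
areas are bounded, by Cauchy's formula. Lemma \ref{cosine} with $M=L$ and
$\delta_0=\e^{2/n}$ gives
$$\int h_L\,d\big(S(K,\cdot)-S(L,\cdot)\big)
\le2\|\omega\|\,\|P_K-P_L\|_\infty+C\delta_0\le C\e^{2/n}.$$
By Minkowski's inequality, $\vol_n(K)\le(1+C\e^{2/n})\vol_n(L)$. The reverse
estimate follows by exchanging the bodies.

For optimality we perturb a double cone. Let $F$ be a continuous strictly
increasing distribution function on $[-1,1]$. For $0<\delta<1/2$ put
$q(r)=1+\delta F^{-1}(r^{n-1})$ and
$$K_F=\Big\{(y,z)\in\R^{n-1}\times\R:\ |y|\le1,\
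|z|\le\int_{|y|}^1q(r)\,dr\Big\}.$$
This body is convex, since $q$ is positive and increasing. Direct integration
gives
$$\vol_n(K_F)=a_n+b_n\delta-c_n\delta\int_{-1}^1F(x)^{\frac n{n-1}}dx,\qquad
P_{K_F}(\xi)=d_n\int\Phi_\xi(1+\delta x)\,dF(x),$$
where $a_n,b_n,c_n,d_n$ depend only on $n$ and $c_n,d_n>0$. Here
$\xi=(\xi',\xi_n)$ and $\Phi_\xi(q)=\Ex\big|q|\xi'|\theta_1+\xi_n\big|$, with
$\theta$ uniform on $S^{n-2}$.

The second derivative of $t\mapsto\Ex|\theta_1+t|$ is proportional to
$(1-t^2)_+^{(n-4)/2}$. Also, $\Phi_\xi$ is constant on $[1/2,3/2]$ if
$|\xi_n|\ge2|\xi'|$. So on $[1-\delta,1+\delta]$ the function $\Phi_\xi$ is
within $C\delta^{n/2}$ of a polynomial of degree at most $n$, uniformly in
$\xi$.

Let $F_0$ be the uniform distribution. Let $F_\pm$ have densities
$(1\pm\ell/2)/2$, where $\ell$ is the Legendre polynomial of degree $n+1$.
These three distributions have the same moments up to order $n$, so the
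corresponding projection functions differ by $O(\delta^{n/2})$. But
$F\mapsto\int F^{n/(n-1)}$ is strictly convex and $F_0=(F_++F_-)/2$. Hence one
of $K_{F_+},K_{F_-}$ differs from $K_{F_0}$ in volume by at least $c\delta$.
\end{proof}

\end{document}
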